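# Dirac-Equation Spectral Thresholding: A Partition Function Sets the Limit of Topological Signal Processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Node and edge signals of a network can be denoised together by expanding them in eigenstates of the Topological Dirac equation. The existing algorithms learn masses and energies by non-convex iterations and are supported by numerical evidence, so the smallest achievable error has remained unknown. Here we determine this error, with its exact leading constant, on every network. For superpositions of $s$ eigenstates of arbitrary masses, it is given by an explicit formula involving a partition function of the spectral multiplicities. The formula is asymptotically exact whenever $s$ is small compared with the number of measurements. We attain it with Dirac-equation spectral thresholding, a non-iterative algorithm that is told neither $s$, nor the masses, nor the energies. We also prove that earlier algorithms fall short of it. At fixed regularization, Dirac-equation signal processing and its iterated version lose a factor that grows linearly with the size of a bounded-degree network. Dirac-driven transform learning, solved to global optimality, loses a factor of at least two when few signals are available. Finally, we show that the noise level can be learned at no leading-order cost.

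---

Statistical physics has given machine learning both algorithms and a way to locate the point beyond which no algorithm can improve [1]. In the processing of topological signals, which live on the edges of a network as well as on its nodes, physics has so far contributed mainly algorithms.

The first of these algorithms were built on Hodge Laplacians and filter one dimension at a time [2,3]. The Topological Dirac operator [4] couples the dimensions, and Calmon, Schaub and Bianconi used it to formulate Dirac signal processing (DSP) [5]. Wang, Tian, Liò and Bianconi added a learnable mass, which sets the relative scale of nodes and edges. This gave Dirac-equation signal processing (DESP) and its iterated form (IDESP) [6]. Most recently, Di Nino et al. proposed Dirac-driven transform learning (DDTL), which learns one mass per mode from a collection of signals and improves on IDESP in their experiments [7]. Neither Ref. [6] nor Ref. [7] bounds the reconstruction error.

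From the side of statistics, the minimax error for a vector with $s\ll n$ non-zero entries is asymptotically $2\sigma^2s\ln(n/s)$ [8]. Procedures based on the Benjamini–Hochberg rule [9] attain it without knowing $s$ [10,11]. For vectors that are sparse in groups, the known results include rates up to constants [12,13] and exact asymptotics for equal blocks of which a fixed fraction is occupied [14]. Sharp adaptive estimation of the group norms is known for groups of bounded size [15]. These results do not settle the network problem. There the groups are eigenspaces, whose dimensions can be unequal and unbounded, and the unknown masses rotate the basis in which the signal is sparse.

In this work, we propose Dirac-equation spectral thresholding (DEST) and prove that it is minimax optimal to leading order, with no assumption on degrees, spectral gaps or multiplicities. DEST combines singular value thresholding [16] with the step-up rule of Refs. [9,10]. The new elements are the error formula for arbitrary multiplicities, a calibration of the thresholds that attains it with unknown masses, and the separations from earlier algorithms. All results are analytical and are proved in the Methods. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

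## Background

### Topological spinor and Topological Dirac equation

Consider a network with $N_0$ nodes, $N_1$ edges and boundary matrix $\mathbf B$ of rank $r\ge1$. A topological spinor $\boldsymbol\psi=(\boldsymbol\chi,\boldsymbol\phi)$ consists of a node signal $\boldsymbol\chi\in\mathbb R^{N_0}$ and an edge signal $\boldsymbol\phi\in\mathbb R^{N_1}$. The Hamiltonian of mass $m\in\mathbb R$ is [4]

$$
\mathcal H_m=\mathbf D+m\boldsymbol\gamma,\qquad
\mathbf D=\begin{pmatrix}0&\mathbf B\\ \mathbf B^\top&0\end{pmatrix},\qquad
\boldsymbol\gamma=\begin{pmatrix}\mathbf I&0\\0&-\mathbf I\end{pmatrix}.
$$

Since $\mathcal H_m^2=\mathbf D^2+m^2\mathbf I$, an eigenstate of energy $E$ obeys the dispersion relation $E^2=m^2+\lambda^2$, with $\lambda^2$ an eigenvalue of $\mathbf D^2$. Spinors in the kernel of $\mathbf D$ are called harmonic.

### Discussion on DESP, IDESP and DDTL and the questions they leave open

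DESP applies to the measured spinor $\tilde{\boldsymbol\psi}$ the filter

$$
\mathbf F=\left[\mathbf I+\tau(\mathcal H_m-E\mathbf I)^2\right]^{-1}. \tag{1}
$$

The regularization $\tau$ is an input, $m$ is found by a sweep, and $E$ by an iteration. Setting $m=0$ gives DSP, and $m=E=0$ gives Hodge-Laplacian signal processing (LSP). IDESP repeats DESP on the residual and uses the noise-to-signal ratio to decide when to stop.

DDTL takes $T$ spinors and a prescribed number of modes. It fits the modes and their masses by non-convex least squares.

Both approaches have a weak point. The filter (1) attenuates the noise in empty modes but never removes it. Least squares does remove it, but when a true mode is weak it selects a spurious one instead and pays for both mistakes. We show below that both losses are real and avoidable.

## Dirac-equation spectral thresholding (DEST)

### Eigenstates of all masses at once

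Let $\lambda_1,\dots,\lambda_K$ be the distinct positive singular values of $\mathbf B$, with multiplicities $d_k$. Let the columns of $\mathbf U_k$ be orthonormal left singular vectors for $\lambda_k$, and put $\mathbf V_k=\mathbf B^\top\mathbf U_k/\lambda_k$. We represent a spinor in *sector* $k$ by the two-column matrix

$$
\Theta_k=\left(\mathbf U_k^\top\boldsymbol\chi,\ \mathbf V_k^\top\boldsymbol\phi\right).
$$

**Lemma 1.** *A non-harmonic spinor is an eigenstate of some $\mathcal H_m$ if and only if it lies in a single sector and $\Theta_k=\mathbf w\,(\cos\vartheta,\sin\vartheta)$ for a column vector $\mathbf w$, with $\sin2\vartheta\neq0$. In that case*

$$
m=\lambda_k\cot2\vartheta,\qquad E=\lambda_k/\sin2\vartheta. \tag{2}
$$

*Proof.* An eigenstate lies in one eigenspace of $\mathbf D^2$. In sector $k$ the Hamiltonian acts as

$$
\Theta_k\mapsto\Theta_k\begin{pmatrix}m&\lambda_k\\ \lambda_k&-m\end{pmatrix}. \tag{3}
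$$

This $2\times2$ matrix has simple eigenvalues, so all rows of an eigenstate are proportional to one eigenvector. That eigenvector is not a coordinate vector, because $\lambda_k\ne0$. Solving the two eigenvalue equations for $m$ and $E$ gives Eq. (2) and the converse. ∎

Thus the search over masses reduces to a $2\times2$ eigenvalue problem in each sector.

### DEST: Problem set up and algorithm

We observe $T\ge1$ spinors with independent Gaussian noise. We write $\boldsymbol\psi$ for the whole collection and stack the $T$ matrices of each sector vertically. The data become

$$
Y_k=\Theta_k+\sigma W_k\in\mathbb R^{p_k\times b_k}, \tag{4}
$$

where $p_k=d_kT$, $b_k=2$, and the entries of the $W_k$ are independent standard Gaussians. Two noise models are covered.

* In the model of Refs. [5,6] the noise has no harmonic part, and noise level $\alpha$ corresponds to $\sigma^2=\alpha^2/(2r)$. The harmonic part of the signal is observed exactly and is copied to the output.
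* For white noise, as in Ref. [7], the harmonic node and edge spaces add up to two more sectors. They have $b_k=1$ and $p_k=\beta_0T$ or $\beta_1T$, where $\beta_0,\beta_1$ are the Betti numbers.

Sector $k$ has $b_k$ *levels* $j=(k,a)$, $1\le a\le b_k$, each of size $p_j=p_k$. Let $M$ be the number of levels and $n=\sum_jp_j$ the number of noisy coordinates. We denote by $y_j^2$ and $\theta_j^2$ the $a$-th largest eigenvalues of $Y_k^\top Y_k$ and $\Theta_k^\top\Theta_k$, and by $\mathbf e_j$ the orthonormal eigenvectors of the former. Unmarked norms are Euclidean or Frobenius.

The signal class is

$$
\Sigma_s=\Big\{\boldsymbol\psi:\ \sum_k\operatorname{rank}\Theta_k\le s\Big\},\qquad 1\le s\le M .
$$

By Lemma 1, this is the closure of the superpositions of eigenstates with $s$ arbitrary pairs $(m_i,E_i)$ shared by the $T$ spinors. An occupied noisy harmonic sector counts as one state. The class covers the signal models of DESP, IDESP and DDTL. We write $\Sigma_s(m)$ for the subclass in which all $s$ states have the same mass $m$.

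DEST is calibrated by the mean noise power that leaks through a threshold $\rho\ge0$. Define

$$
g_{k,\rho}(Y)=\|Y\|^2\,\mathbb 1\big\{\|Y\|_{\rm op}^2\ge p_k+\max(p_k,\rho)\big\},\qquad
\ell_k(\rho)=\mathbb E\,g_{k,\rho}(W_k).
$$

Each $\ell_k$ is continuous, non-increasing, and tends to zero. The thresholds $\eta_1\ge\dots\ge\eta_M$ are

$$
\eta_i=\min\Big\{\rho\ge0:\ \sum_k\ell_k(\rho)\le i/4\Big\}. \tag{5}
$$

They depend only on the sector sizes, through integrals over at most two Wishart eigenvalues. A related pooling over unequal groups, with tail probabilities in place of power, appears in Ref. [15].

> **Algorithm 1: DEST**
>
> Input: the measured spinors, $\mathbf B$ and $\sigma$.
>
> 1. Form the matrices $Y_k$ and compute all $y_j$ and $\mathbf e_j$.
> 2. Give level $j$ the score $z_j=y_j^2/\sigma^2-p_j$ if $y_j^2\ge2\sigma^2p_j$, and $z_j=-\infty$ otherwise.
> 3. Sort the scores, $z_{(1)}\ge z_{(2)}\ge\cdots$. Let $\hat s$ be the largest $i$ with $z_{(i)}\ge\eta_i$, or $0$ if there is none.
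> 4. Keep the first $\hat s$ levels and drop the others.
>
> Output: $\hat\Theta_k=\sum Y_k\mathbf e_j\mathbf e_j^\top$, summed over the kept levels of sector $k$.

Equation (2), applied to $\mathbf e_j$, gives the mass and energy of each recovered non-harmonic state. The dispersion relation therefore holds exactly.

### The role of the partition function in DEST

Define the rate function and the partition function

$$
I(p,\rho)=\frac12\Big[\rho-p\ln\Big(1+\frac\rho p\Big)\Big],\qquad
Z(\rho)=\sum_{j}e^{-I(p_j,\rho)} .
$$

The function $Z$ decreases strictly from $M$ to $0$, so there is a unique $\rho_s\geq0$ with $Z(\rho_s)=s$. With the level sizes sorted as $p_{(1)}\ge p_{(2)}\ge\cdots$, put

$$
\boxed{\ \Phi_s=\sum_{i=1}^s\max\big(p_{(i)},\rho_s\big)\ },\qquad \kappa=\Phi_s/s\ge1. \tag{6}
$$

**Theorem 1.** *For every network, every $T$ and every $1\le s\le M$, the following hold.*

*(a) For every signal, DEST satisfies*

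$$
\mathbb E\|\hat{\boldsymbol\psi}-\boldsymbol\psi\|^2\le\sigma^2\Phi_s\big(1+C\kappa^{-1/2}\big)+C\operatorname{dist}(\boldsymbol\psi,\Sigma_s)^2 .
$$

*(b) For every $m$ and every estimator, even one that knows $m$, $s$ and $\sigma$,*

$$
\sup_{\boldsymbol\psi\in\Sigma_s(m)}\mathbb E\|\hat{\boldsymbol\psi}-\boldsymbol\psi\|^2\ge\sigma^2\Phi_s\max\Big\{c,\ 1-C\sqrt{\ln(e\kappa)/\kappa}\Big\}.
$$

*(c) $\kappa e^{\kappa/2}\ge n/s$.*

*Hence, along any sequence of networks with $s=o(n)$, the minimax error over $\Sigma_s$ is $(1+o(1))\sigma^2\Phi_s$, and DEST attains it.*

The formula has a simple reading. A state that is found costs $\sigma^2p_j$, and a state that is missed costs its own squared norm. The quantity $\sigma^2\rho_s$ is the largest squared norm at which $s$ states can hide among the fluctuations of the empty levels. Since (b) holds for a single known mass, learning $s$ different masses is free to leading order.

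Three cases illustrate Eq. (6).

* **Bounded sizes.** Here $\Phi_s\sim2s\ln(n/s)$, as in Ref. [8].
* **Equal sizes $p$.** Here $I(p,\rho_s)=\ln(M/s)$. Thus $\Phi_s=sp$ exactly when $p\ge2\ln(M/s)/(1-\ln2)$. Beyond this point, not knowing the energies is free as well.
* **Mixed sizes.** Take $T=s=1$ and the noise model of Ref. [6]. Let the network consist of a path with $N$ nodes and $\lceil2\ln N\rceil$ separate copies of a path whose number of nodes is coprime to $N$ and of order $N^{2-\ln3}$. Then $\Phi_1\sim4\ln N$. This is twice the largest multiplicity and twice the classical value $2\ln N$, although the degenerate sectors hold a vanishing fraction of the coordinates.

If nodes and edges have different known noise levels, dividing each layer by its level preserves all ranks. The minimax formula over $\Sigma_s$ then holds in the rescaled norm.

### The improved performance of DEST

DEST also has guarantees for individual signals.

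**Theorem 2.** *The largest threshold obeys $\eta_1\le C\ln(2M)$. Moreover:*

*(a) Suppose that exactly $s\geq1$ of the $\theta_j$ are non-zero, and that each of them satisfies $\theta_j^2\ge4\sigma^2\max(p_j,\eta_1)$. Let $P$ be the total size of these levels. Then the mean squared error of DEST is at most $\sigma^2(P+C\sqrt{sP})$.*

*(b) For any signal, let $R$ be the mean squared error of any filter $Y_k\mapsto Y_kA_k$, where the matrices $A_k$ may depend on the true signal but not on the noise. Then the mean squared error of DEST is at most $C\ln(2M)(\sigma^2+R)$.*

In (a), $\sigma^2P$ is the error of projecting on the true eigenspaces. Part (b) includes LSP, DSP, DESP and IDESP at their best fixed parameters, so DEST is never more than logarithmically behind them. In the other direction the gap can be much larger.

**Theorem 3.** *Consider the noise model of Ref. [6].*

*(a) DESP and IDESP. Let $T=1$. Suppose that all masses and energies used satisfy $|m|\le\bar m$ and $|E|\le\Lambda$, where $\Lambda^2=\|\mathbf B\|_{\rm op}^2+\bar m^2$. Let $n_0$ be the number of coordinates in the sectors where $\Theta_k=0$. However the masses, the energies and the number $J\ge1$ of iterations are chosen from the data,*

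$$
\mathbb E\|\hat{\boldsymbol\psi}-\boldsymbol\psi\|^2\ge\frac{\sigma^2n_0}{(1+4\tau\Lambda^2)^2}.
$$

*(b) DDTL. Let the positive spectrum be simple, $s=o(r)$ and $T\le\rho_s$. The global minimizer of the DDTL objective, with the full range of masses and the true $s$, has worst-case error over $\Sigma_s$ at least*

$$
\big(2+T/\rho_s-o(1)\big)\,\sigma^2\Phi_s .
$$

*(c) Separate processing. Let $s=o(n)$, and suppose that either $s=1$, or all $d_k$ are equal and $s\le K$. Among estimators that use only node data for nodes and only edge data for edges, the minimax error over $\Sigma_s$ is $(2+o(1))\sigma^2\Phi_s$.*

Consider the benchmark of Ref. [6], a unit-norm eigenstate at fixed $\alpha$ and $\tau$. Let the eigenvalue be simple, and let the degrees and $\bar m$ be bounded. By Theorem 3(a), the error of DESP and IDESP stays above a fixed multiple of $\alpha^2$. By Theorem 2(a), the error of DEST is $O(\alpha^2/r)$.

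For $T=s=1$, the estimator in (b) is the nearest exact eigenstate, which is the $\tau=\infty$ form of the DESP loss. Imposing the penalty as a constraint therefore still leaves a factor of at least two in the worst case. For DDTL the lower bound on this factor reaches three at $T=\rho_s$. Part (c) quantifies the benefit of joint processing observed numerically in Ref. [6]: in these cases it halves the minimax error.

## DEST with unknown noise level

The only statistical input of DEST is $\sigma$, and it too can be learned. Let $X_{\rm med}$ be the $\lceil n/2\rceil$-th smallest of the $n$ squared entries of the $Y_k$, and let $\nu$ be the median of $\chi^2_1$. Following the median rule of Ref. [17], with a small safety factor, put

$$
\hat\sigma^2=(1+n^{-1/4})\,X_{\rm med}/\nu .
$$

**Theorem 4.** *If $\boldsymbol\psi\in\Sigma_s$ and $\Phi_s\le n/16$, then DEST run with $\hat\sigma$ satisfies*

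$$
\mathbb E\|\hat{\boldsymbol\psi}-\boldsymbol\psi\|^2\le\sigma^2\Phi_s\Big[1+C\big(\kappa^{-1/2}+n^{-1/4}+\Phi_s/n\big)\Big].
$$

Thus, whenever the minimax error is a vanishing fraction of the noise power $\sigma^2n$, it is attained from the network and the measurements alone.

## Conclusions

We have determined the exact leading-order minimax error for sparse superpositions of Dirac eigenstates on arbitrary networks. It depends on the network only through its spectral multiplicities, and it is attained without sweeping over masses or tuning a regularization. The proofs use only the sector model (4), so they also apply to weighted boundary matrices and to the boundary matrices of simplicial complexes.

The results have limits. DEST needs one singular value decomposition of $\mathbf B$, whereas the filter (1) can be applied with sparse solvers. The constants are not optimized, and for bounded sector sizes $\kappa$ grows only logarithmically, so the gain on small networks remains to be measured. We do not claim a strict gap when $\tau$ is tuned to the network size, or for DDTL with $T>\rho_s$. In those cases Theorem 1 shows that no leading-order improvement on DEST is possible in the worst case. Reaching the same limit with local operations is a natural next question.

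## Methods

We set $\sigma=1$ throughout.

### Tail bounds

The derivative $\partial_uI(p,u)=u/[2(p+u)]$ is at most $1/2$. It is at least $1/4$ for $u\ge p$, and at least $1/6$ for $u\ge p/2$. Since $I$ decreases in $p$, we have $I(p,h)\ge c_0h$ for $h\ge p$, where $c_0=(1-\ln2)/2>1/8$. For $u\ge0$,

$$
\frac{c}{p+u}\,e^{-I(p,u)}\le\mathbb P(\chi_p^2\ge p+u)\le e^{-I(p,u)}. \tag{7}
$$

The upper bound is Chernoff's. For the lower bound, the density satisfies $f(p+v)=f(p)\,\frac{p}{p+v}\,e^{-I(p,v)}$, and $f(p)\ge c/\sqrt p$ by Stirling's formula. It suffices to integrate over $v\in[u,u+1]$.

We also use two published bounds, valid for $x\ge0$. A standard Gaussian matrix $W$ with $p$ rows and at most two columns satisfies $\mathbb P(\|W\|_{\rm op}\ge\sqrt p+\sqrt2+x)\le e^{-x^2/2}$ [18]. Also, $\mathbb P(\chi_p^2\ge p+2\sqrt{px}+2x)\le e^{-x}$ [19].

### Thresholds and leakage

**Lemma 2.** *Let $t=\max(p_{(s)},\rho_s)$. For $i\le s$ we have $\eta_i\le t+C\ln(et)+8\ln(s/i)$. Also, $\eta_1\le C\ln(2M)$.*

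*Proof.* Fix a sector and put $h=\max(p,\rho)$ and $x=p+h+u$ with $u\ge0$. For two columns, take unit vectors on $\lceil2\sqrt x\rceil$ equally spaced lines. One of them, $\mathbf e$, is within angle $\pi/(4\sqrt x)$ of the top singular direction of $W$, so $\|W\mathbf e\|^2\ge(1-1/x)\|W\|_{\rm op}^2$. A union bound and Eq. (7) give

$$
\mathbb P(\|W\|_{\rm op}^2\ge x)\le C\sqrt x\ \mathbb P(\chi^2_p\ge x-1)\le C\sqrt{h+u}\;e^{-I(p,h)-u/4}.
$$

The same bound holds for one column. Using $\|W\|^2\le2\|W\|_{\rm op}^2$ and integrating over $u$,

$$
\ell_k(\rho)\le Ch^{3/2}e^{-I(p,h)}\le Ce^{-h/8}. \tag{8}
$$

Since $h\ge\rho$, summing over the sectors proves the bound on $\eta_1$.

Now let $\rho=t+u$. If $p_k\le t$, then $h=\rho$ and $I(p_k,\rho)\ge I(p_k,t)+u/4$. These sectors contribute at most $C(t+u)^{3/2}e^{-u/4}Z(t)$ to the leakage, and $Z(t)\le s$. Fewer than $s$ sectors have $p_k>t$, and each contributes at most $Ce^{-u/8}$. Hence

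$$
\sum_k\ell_k(t+u)\le Cs\,t^{3/2}e^{-u/8}.
$$

The right side equals $i/4$ at $u=8\ln(4Cst^{3/2}/i)$. ∎

**Lemma 3.** *For all $\Theta_k$ and $\rho$, we have $\mathbb E\,g_{k,\rho}(Y_k)\le\ell_k(\rho)+C\|\Theta_k\|^2$.*

*Proof.* Drop the indices and put $a=\|\Theta\|>0$ and $h=\max(p,\rho)$. If $a^2\ge h/100$, the left side is at most $a^2+2p\le201a^2$.

Otherwise, let $G_x=g(x\Theta/a+W)$ and $\varphi(x)=\mathbb EG_x$ for $|x|\le a$. If $G_x\neq0$, then

$$
\|W\|_{\rm op}\ge\sqrt{p+h}-\sqrt h/10\ge\sqrt p+0.3\sqrt h .
$$

This event has probability at most $Ce^{-ch}$. Since $\mathbb E\|x\Theta/a+W\|^8\le Ch^4$, the Cauchy–Schwarz inequality gives $\mathbb EG_x^2\le C$.

Differentiating the Gaussian density gives $\varphi''(x)=\mathbb E[G_x(\zeta^2-1)]$, where $\zeta=\langle W,\Theta/a\rangle$ is standard Gaussian. Thus $|\varphi''|\le C$. As $\varphi$ is even, $\varphi(a)\le\varphi(0)+Ca^2$. ∎

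### The main error bound

**Lemma 4.** *Let $S$ be a fixed set of $s\ge0$ levels that contains $(k,1)$ whenever it contains $(k,2)$, and let $\delta^2=\sum_{j\notin S}\theta_j^2$. Suppose that $H\ge\sum_{j\in S}\max(p_j,\eta_{l(j)})$ for every bijection $l:S\to\{1,\dots,s\}$. Then DEST satisfies*

$$
\mathbb E\|\hat{\boldsymbol\psi}-\boldsymbol\psi\|^2\le H+C\sqrt{sH}+C(1+\delta^2). \tag{9}
$$

*If $\theta_j^2\ge4\max(p_j,\eta_1)$ for all $j\in S$, then Eq. (9) also holds with $H=\sum_{j\in S}p_j$.*

*Proof.* The squared error is a sum over levels. A kept level costs $\|W_k\mathbf e_j\|^2$ and a dropped level costs $\|\Theta_k\mathbf e_j\|^2$.

In a given sector, let $\Pi$ project on the column space of $\Theta$, and put

$$
\xi=\|\Pi W\|,\qquad\omega=\|W^\top W-p\mathbf I\|.
$$

Then $\mathbb E\xi^2\le4$ and $\mathbb E\omega\le\sqrt{6p}$. For every unit vector $\mathbf e$, including a data-dependent one,

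$$
\|W\mathbf e\|^2\le p+\omega,\qquad
\Big|\|Y\mathbf e\|^2-p-\|\Theta\mathbf e\|^2\Big|\le2\xi\|\Theta\mathbf e\|+\omega. \tag{10}
$$

Solving the resulting quadratic inequality shows that, for $h\geq0$,

$$
\|Y\mathbf e\|^2\le p+h\quad\Longrightarrow\quad\|\Theta\mathbf e\|\le\sqrt{h+\omega}+2\xi. \tag{11}
$$

We will also use $s\le\sum_{j\in S}\sqrt{p_j}\le\sqrt{sH}\le H$.

*Step 1: levels in $S$.* Number the dropped levels of $S$ as $l=1,2,\dots$ in their sorted order, and give the remaining numbers to the kept levels of $S$. Put $h_j=\max(p_j,\eta_{l(j)})$, so that $\sum_{j\in S}h_j\le H$.

The dropped level numbered $l$ has a position $i$ in the full list with $i>\hat s$ and $i\ge l$. Its score is therefore below $\eta_i\le\eta_l$, which means $y_j^2<p_j+h_j$. By Eqs. (10) and (11), every level of $S$, kept or dropped, costs at most $(\sqrt{h_j+\omega}+2\xi)^2$. By Minkowski's inequality the mean total cost is at most

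$$
\Big(\sqrt{H+\sqrt{6sH}}+4\sqrt s\Big)^2\le H+C\sqrt{sH}.
$$

For the last assertion of the lemma, take a dropped $j\in S$ and put $h=\max(p_j,\eta_1)$. There is a unit vector $\mathbf e$ with $\|Y\mathbf e\|\le y_j$ and $\|\Theta\mathbf e\|\ge\theta_j$. For a first level it is the top right singular vector of $\Theta$, and for a second level it is $\mathbf e_j$. Equation (11) gives $2\sqrt h\le\sqrt h+\sqrt\omega+2\xi$. Applying Eq. (11) again, the level costs at most $4(\sqrt\omega+2\xi)^2$, whose mean is at most $C\sqrt{p_j}$. A kept level costs at most $p_j+\omega$. This gives the same bound with $H=\sum_{j\in S}p_j$.

*Step 2: second levels outside $S$ whose first level is in $S$.* Apply Eq. (10) to the bottom right singular vector of $\Theta$. This gives $y_j^2\le p+v$, with $v=2\theta_j^2+\xi^2+\omega$.

If the level is dropped, Eq. (11) bounds its cost by $2(v+\omega)+8\xi^2$. If it is kept, then $y_j^2\ge2p$, so $p\le v$ and the cost is at most $v+\omega$. The mean total cost of these levels is thus at most $C(\delta^2+\sqrt{sH})$.

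*Step 3: sectors with no level in $S$.* Call these sectors quiet. A quiet sector costs at most $2\|\Theta_k\|^2$, plus $2\|Y_k\|^2$ if one of its levels is kept. We bound the second term by a leave-one-out argument, as is usual for the false discovery rate (see, e.g., Ref. [15]).

Let $Q_i$ count the quiet sectors with $g_{k,\eta_i}(Y_k)\ne0$. It is a sum of independent indicators. A non-zero value of $g$ is at least $2$, so Eq. (5) and Lemma 3 give $\mathbb EQ_i\le i/8+C\delta^2$. Define

$$
\bar s=\max\{1\le i\le M:\ i\le2s+2+2Q_i\}.
$$

Since $\mathbb Ee^{Q_i}\le e^{2\mathbb EQ_i}$, Markov's inequality yields

$$
\mathbb P(i\le2s+2+2Q_i)\le\exp(s+1+C\delta^2-i/4).
$$

Summing these tails gives $\mathbb E\bar s\le C(1+s+\delta^2)$.

Let $\bar s_k$ be defined like $\bar s$, but with the quiet sector $k$ left out of the counts. It is independent of $Y_k$. At most $2s$ levels lie outside the quiet sectors, so $\hat s\le2s+2Q_{\hat s}$ whenever $\hat s\geq1$. Hence $\hat s\le\bar s_k\le\bar s$.

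A kept level has score at least $\eta_{\hat s}\ge\eta_{\bar s_k}$. Conditioning on $\bar s_k$ and using Lemma 3,

$$
\mathbb E\big[\|Y_k\|^2\,\mathbb 1\{k\text{ has a kept level}\}\big]
\le\mathbb E\,\ell_k(\eta_{\bar s_k})+C\|\Theta_k\|^2
\le\mathbb E\,\ell_k(\eta_{\bar s})+C\|\Theta_k\|^2 .
$$

By Eq. (5), the sum over quiet sectors is at most $\mathbb E\bar s/4+C\delta^2\le C(1+s+\delta^2)$. Adding the three steps proves the lemma. ∎

### Proof of Theorem 1

*(a)* Let $S$ hold the $s$ largest $\theta_j$, with ties resolved in favor of first levels. By the Eckart–Young theorem, $\delta=\operatorname{dist}(\boldsymbol\psi,\Sigma_s)$. With $t$ as in Lemma 2, we have $t\le\kappa$ and $\sum_{j\in S}\max(p_j,t)\le\Phi_s$. Also $\sum_{l\le s}\ln(s/l)\le s$. Lemma 2 therefore allows

$$
H=\Phi_s+Cs\ln(e\kappa)\le\Phi_s(1+C\kappa^{-1/2}),
$$

and Lemma 4 gives the claim.

*(b)* Rotate the columns of each two-column sector to the eigenbasis of the matrix in Eq. (3). The data become $M$ independent vectors $\mathbf x_j\sim\mathcal N(\mathbf a_j,\mathbf I_{p_j})$, which we index by decreasing size. The class $\Sigma_s(m)$ allows any $s$ of the $\mathbf a_j$ to be non-zero. We bound the worst-case error from below by a Bayes error. The prior is a weighted version of the classical one with a single spike per block (see, e.g., Ref. [11]).

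Put $\rho=\rho_s$ and let $\rho_*$ be a large absolute constant. A Gaussian prior of diverging variance on level $j$ has Bayes error tending to $p_j$. If $\rho\le\rho_*$, we use it on the first $s$ levels. This gives at least $\max(\Phi_s/\rho_*,\ \Phi_s-\rho_*s)$, which suffices.

If $\rho>\rho_*$, let $s_0$ be the number of $j\le s$ with $p_j\ge\rho$, and use the diffuse prior on these levels. We are done if $s_0=s$. Otherwise every $j>s_0$ has $p_j<\rho$, and the weights $w_j=e^{-I(p_j,\rho)}$ satisfy

$$
w_j\le e^{-c_0\rho}\le\tfrac12,\qquad\sum_{j>s_0}w_j\ge Z(\rho)-s_0=s-s_0 .
$$

Filling bins greedily, we obtain $s-s_0$ disjoint bins of levels, each of total weight in $[1/2,1)$.

Independently in each bin, choose one level $j^*$ with probabilities $\pi_j\propto w_j$, so that $\pi_j\le2w_j$. Draw $\mathbf a_{j^*}$ uniformly from the sphere of radius $\mu$, where

$$
\mu^2=\rho-5\sqrt{\rho\ln\rho}.
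$$

All other means are zero. This prior is supported on $\Sigma_s(m)$.

Let $L_j(\mathbf x)$ be the likelihood ratio between level $j$ being chosen and being empty. It is an increasing function of $\|\mathbf x\|$ and has mean one under pure noise. Markov's inequality therefore gives

$$
L_j(\mathbf x)\le1/\mathbb P(\chi^2_{p_j}\ge\|\mathbf x\|^2).
$$

Put $u=\rho-12\ln\rho\ge\rho/2$. By Eq. (7) and $\partial_uI\ge1/6$,

$$
\|\mathbf x_j\|^2\le p_j+u\quad\Longrightarrow\quad\pi_jL_j\le C\rho\,e^{I(p_j,u)-I(p_j,\rho)}\le C/\rho. \tag{12}
$$

For the chosen level, $\|\mathbf x_j\|^2=\mu^2+2\mu\zeta+\chi_{p_j}^2$ with $\zeta$ standard Gaussian. Outside an event of probability $2/\rho$, this is at most

$$
\mu^2+p_j+(2\sqrt2+2)\sqrt{\rho\ln\rho}+2\ln\rho\le p_j+u .
$$

The posterior probabilities within the bin are $q_j=\pi_jL_j/\bar L$, with $\bar L=\sum_j\pi_jL_j$. As $\bar L$ is the density of the data of the bin relative to pure noise, $\mathbb E[1/\bar L]=1$. Equation (12) now gives

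$$
\mathbb E\sum_jq_j^2=\mathbb E\,q_{j^*}\le C/\rho .
$$

The posterior mean has squared norm at most $\mu^2\sum_jq_j^2$. The Bayes error of the bin is therefore at least

$$
\mu^2(1-C/\rho)\ge\rho-C\sqrt{\rho\ln\rho}\ge\rho/2 .
$$

Adding the bins and the first $s_0$ levels, and using $\rho\le\kappa$, proves (b).

*(c)* The $s$ largest sizes average at most $\kappa$, so $n\le M\kappa$. Also $I(p,\rho_s)\le\rho_s/2\le\kappa/2$, so $s=Z(\rho_s)\ge Me^{-\kappa/2}$. Combining the two gives the claim. ∎

### Proof of Theorem 2

The bound on $\eta_1$ is in Lemma 2, and (a) is the last assertion of Lemma 4.

For (b), we have $R=\sum_k\big(\|\Theta_k(A_k-\mathbf I)\|^2+p_k\|A_k\|^2\big)$. In the right singular basis of $\Theta_k$, a diagonal entry $a$ of $A_k$ contributes $\theta_j^2(1-a)^2+p_ja^2$, and the other entries contribute non-negative terms. Hence $R\ge\frac12\sum_j\min(\theta_j^2,p_j)$. Now apply Lemma 4 with $S=\{j:\theta_j^2\ge p_j\}$ and $H=C\ln(2M)\sum_{j\in S}p_j$. ∎

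### Proof of Theorem 3

*(a)* Put $a=(1+4\tau\Lambda^2)^{-1}$. Every filter (1) that is used has spectrum in $[a,1]$. The output after $J$ iterations is $(\mathbf I-\mathbf R)\tilde{\boldsymbol\psi}$, where

$$
\mathbf R=(\mathbf I-\mathbf F_J)\cdots(\mathbf I-\mathbf F_1),\qquad\|\mathbf R\|_{\rm op}\le1-a .
$$

The projector $\Pi_0$ on the empty sectors commutes with each $\mathbf F_i$. For every realization of the noise $\boldsymbol\epsilon$, it follows that

$$
\|\hat{\boldsymbol\psi}-\boldsymbol\psi\|\ge\|(\mathbf I-\mathbf R)\Pi_0\boldsymbol\epsilon\|\ge a\|\Pi_0\boldsymbol\epsilon\| .
$$

Squaring and taking the mean gives the claim.

*(b)* In each sector DDTL uses the directions $(1,v)$ and $(v,-1)$ with $v\in[-1,1]$ [7]. These run over all orthogonal pairs of lines. By the Eckart–Young theorem, its global optimum keeps the $s$ largest $y_j$.

Put $p=T$ and $\rho=\rho_s$. Then $e^{-I(p,\rho)}=s/(2r)$, so $\rho\to\infty$, and $\Phi_s=s\rho$. Fix $\varepsilon\in(0,1/2)$. Occupy $s$ sectors with one state each, of squared norm $\theta^2=(1-2\varepsilon)\rho$, and put $x=p+(1-\varepsilon)\rho$.

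By Eq. (7), applied to one column, an empty sector has $\|Y_k\|_{\rm op}^2\ge x$ with probability at least $c\rho^{-1}e^{\varepsilon\rho/6}s/r$. The number of such sectors is binomial, and its mean divided by $s$ diverges. It therefore exceeds $s$ with probability tending to one, and then every kept level has $y_j^2\ge x$.

An occupied sector has $\|Y_k\|_{\rm op}^2\le p+\theta^2+2\xi\theta+\omega$ by Eq. (10). By Markov's inequality it reaches $x$ with probability at most $C/(\varepsilon\sqrt\rho)$. So the number $V$ of occupied sectors that reach $x$ has mean $o(s)$.

On the event above, at least $s-V$ true states are lost and at least $s-2V$ pure-noise levels are kept. The squared error is then at least $(s-2V)(\theta^2+x)$. Its mean is at least $(1-o(1))\,s\,[p+(2-3\varepsilon)\rho]$, and we let $\varepsilon\to0$.

*(c)* A single layer obeys Eq. (4) with all $b_k=1$ and has partition function $Z/2$. Under either hypothesis, its value of Eq. (6) is $\Phi_s'=st'$, with $t'=\max(p_{(1)},\rho_{2s})$. Since $\partial_uI\ge1/4$ beyond $t'$, we have $Z(t'+3)\le Z(t')/2\le s$. Hence $\Phi_s'\le\Phi_s\le\Phi_s'+3s$, and $\Phi_s'\sim\Phi_s$ by Theorem 1(c).

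Running DEST on each layer gives the upper bound. For the lower bound, draw vectors $\mathbf a_k$ from the one-layer prior in the proof of Theorem 1(b) and set $\Theta_k=(\mathbf a_k,\mathbf a_k)$. This signal lies in $\Sigma_s(0)$, and each of the two estimators has Bayes error at least $(1-o(1))\Phi_s'$. ∎

### Proof of Theorem 4

The squared entries are independent and stochastically at least $\chi_1^2$. Each falls below $\nu/(1+n^{-1/4})$ with probability at most $1/2-cn^{-1/4}$. Hoeffding's inequality gives $\mathbb P(\hat\sigma<1)\le e^{-c\sqrt n}$.

At least $n'=n-\lfloor2\Phi_s\rfloor\ge7n/8$ entries are pure noise. Thus $X_{\rm med}\le F^{-1}(U)$, where $F$ is the distribution function of $\chi_1^2$ and $U$ is the $\lceil n/2\rceil$-th smallest of $n'$ independent uniform variables. Since $n\ge16$, the moments of the beta distribution give

$$
\mathbb E(U-\tfrac12)^2\le C\big(\Phi_s^2/n^2+1/n\big),\qquad\mathbb E(1-U)^{-2}\le C .
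$$

The function $F^{-1}$ is Lipschitz on $[1/2,3/4]$ and is at most $-2\ln(1-u)$. Hence $F^{-1}(u)-\nu\le C(u-\frac12)/(1-u)$ for $u\ge1/2$. By the Cauchy–Schwarz inequality, $\Delta=\max(\hat\sigma^2-1,0)$ satisfies

$$
\mathbb E\Delta\le C\big(n^{-1/4}+\Phi_s/n\big).
$$

Now repeat the proof of Lemma 4, with $S$ and $H$ as in Theorem 1(a) and $\delta=0$. In Step 1, a dropped level satisfies

$$
y_j^2<\hat\sigma^2(p_j+h_j)\le p_j+(1+2\Delta)h_j ,
$$

so $H$ is replaced by $(1+2\mathbb E\Delta)H$.

When $\hat\sigma\ge1$, no score exceeds its value under the true $\sigma$. Every kept level then has true score at least $\eta_{\hat s}$, where $\hat s$ is computed with the true $\sigma$. This is all that Steps 2 and 3 use about kept levels, so their bounds are unchanged.

When $\hat\sigma<1$, the dropped levels of Step 2 are bounded as before, and those of Step 3 cost nothing. The kept levels cost at most $\sum_k\|W_k\|^2$ in total. By the Cauchy–Schwarz inequality, this adds at most $Cne^{-c\sqrt n}\le C$ to the mean. Collecting the terms proves the theorem. ∎
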